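\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newcommand{\qed}{\hspace*{\fill}\rule{7pt}{7pt}}

\title{Small Complete Minors from Random Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $c(t)$ be the least number of edges per vertex that forces a $K_t$-minor. Shapira and Sudakov proved that a large $n$-vertex graph with $(c(t)+\epsilon)n$ edges has a $K_t$-minor of order $O(\frac{c(t)t^2}{\epsilon}\log n\log\log n)$. Montgomery later obtained a bound of the form $C(\epsilon,t)\log n$.

We give a short, self-contained proof of both theorems. The minor is assembled from paths that join $t$ roots to $\binom t2$ random vertices, and the argument replaces the factor $\log\log n$ by $\log t$.
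\end{abstract}

\section{Introduction}\label{sec:intro}

\subsection{Small minors and the main result}

Throughout, graphs are finite and simple, and $\log$ stands for $\log_2$. We write $|G|$ and $e(G)$ for the numbers of vertices and edges of $G$, and call $d(G)=e(G)/|G|$ its density. A \emph{$K_t$-minor} in $G$ consists of $t$ disjoint vertex sets $S_1,\ldots,S_t$, each inducing a connected subgraph, with an edge between every two of them. Its \emph{order} is $|S_1|+\cdots+|S_t|$.

Mader \cite{Mader} discovered that a large enough constant density forces a $K_t$-minor, so for $t\ge3$ one may set
\[
c(t)=\inf\{c:\ \text{every graph $G$ with $d(G)\ge c$ has a $K_t$-minor}\}.
\]
Kostochka \cite{Kostochka} and Thomason \cite{Thomason} showed that $c(t)=\Theta(t\sqrt{\log t})$.

Fiorini, Joret, Theis and Wood \cite{FJTW} studied how small such a minor can be taken. They proved that in an $n$-vertex graph, density $2^{t-2}+\epsilon$ forces a $K_t$-minor of order $C(\epsilon,t)\log n$, and they asked whether density $c(t)+\epsilon$ already does so. Graphs of large girth rule out any bound of the form $o(\log n)$. Shapira and Sudakov \cite{SS} showed that for $n\ge n_0(\epsilon,t)$, density $c(t)+\epsilon$ forces a $K_t$-minor of order
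\begin{equation}\label{eq:SS}
O\Big(\frac{c(t)t^2}{\epsilon}\log n\log\log n\Big).
\end{equation}
Montgomery \cite{Mont} then answered the question in full, by a shorter argument which gives order $O(\frac{c(t)t^3}{\epsilon}\log n)$ for large $n$. The surveys \cite{Letzter,MontSurvey} describe the developments that followed. Our aim is to give a simple proof of the following theorem, in which the implied constant is absolute.

\begin{theo}\label{thm:main}
Let $t\ge3$ and $0<\epsilon\le c(t)$, and let $n$ be sufficiently large in terms of $\epsilon$ and $t$. If $G$ has $n$ vertices and $d(G)\ge c(t)+\epsilon$, then $G$ has a $K_t$-minor of order
\[
O\Big(\frac{c(t)t^2\log t}{\epsilon}\log n\Big).
\]
\end{theo}

This contains Montgomery's theorem, and it gives (\ref{eq:SS}) for every $\epsilon>0$. Indeed, if $\epsilon\le c(t)$, it suffices to take $n\ge2^t$. If $\epsilon>c(t)$, apply the theorem with $c(t)$ in place of $\epsilon$, and take $n$ so large that $\log\log n\ge\epsilon\log t/c(t)$.

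\subsection{Proof overview and the key lemma}

Theorem \ref{thm:main} follows from two applications of the next lemma, which makes no reference to $c(t)$.

\begin{lemma}[Key Lemma]\label{lem:key}
Let $t\ge3$ and $0<\alpha\le1$, and put $r=\lceil\frac1\alpha\log(10t)\rceil$ and $\ell=2r+1$. Every graph $G$ with at least one edge contains either a $K_t$-minor of order at most $t^2\ell$, or a subgraph $H$ with
\[
|H|\le(t^4\ell)^{5t}\qquad\text{and}\qquad d(H)\ge d(G)/|G|^{\alpha}.
\]
\end{lemma}

To prove it we take $H$ to maximize $d(H)/|H|^\alpha$. If $H$ is large, then most of its balls of radius $2r$ are large, even after a few vertices are deleted. This lets us choose roots $z_1,\ldots,z_t$ one at a time and join each of them by short paths to a common large set $U$. After each root we delete the few vertices that lie on many of its paths. For every pair $i<j$ we then pick a random vertex of $U$ and take its paths to $z_i$ and to $z_j$. The deletions make unwanted intersections unlikely, and the chosen paths yield the minor.

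The closest earlier proof is Montgomery's \cite{Mont}. It extracts an expander by an iterative process governed by a specially designed expansion function. It then reserves many disjoint sets of small radius and links them in rounds, pruning the family in each round by the Caro--Wei bound so that the new paths miss the other sets. Here the extraction is an extremal choice, and one union bound replaces the reserved sets and the pruning.

Several of our ingredients have appeared before. Graphs maximizing $d(H)/|H|^\alpha$ are the \emph{$\alpha$-maximal} graphs of Tomon \cite{Tomon}, a special case of a notion of Koml\'os and Szemer\'edi \cite{KS}. Tomon established their expansion, and the edge count that we use for this purpose also underlies \cite{SS}. From \cite{Mont} we take the idea of growing balls only to size $|H|^{1-\eta}$, for a small $\eta=\eta(t)$, and making them meet by averaging. Random root paths in a sequence of trees, each steered away from the heavily used vertices of the earlier ones, were used to build clique minors by Bonnet, Korhonen, Le, Li and Masa\v{r}\'ik \cite{BKLLM} in their separator algorithm, which draws on work of Korhonen and Lokshtanov \cite{KL}. They reweight vertices and use $\Theta(t^2)$ almost spanning trees. We delete vertices and use $t$ families of paths, which may be far from spanning. No result of these papers is assumed below.

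\subsection{Organization}

Section \ref{sec:key} is devoted to Lemma \ref{lem:key}, and Section \ref{sec:main} deduces Theorem \ref{thm:main} from it. We close with a few remarks in Section \ref{sec:remarks}.

\section{Proof of the Key Lemma}\label{sec:key}

Let $H$ be a nonempty subgraph of $G$ maximizing $d(H)/|H|^\alpha$, and put $m=|H|$. Then $d(H)\ge d(G)/|G|^\alpha>0$, and every subgraph $F$ of $H$ satisfies
\begin{equation}\label{eq:max}
e(F)\le(|F|/m)^{1+\alpha}\,e(H).
\end{equation}
Define the real number $q$ by $m=q^{5t}$. If $q\le t^4\ell$, then $H$ is the required subgraph. So we assume for the rest of this section that
\[
q>t^4\ell,\qquad\text{and in particular}\qquad q>81/\alpha\ge81,
\]
and we find a $K_t$-minor in $H$. The \emph{$j$-ball} of a vertex or a vertex set consists of all vertices within distance $j$ of it.

\begin{claim}\label{clm:grow}
Let $S,W\subseteq V(H)$ be disjoint, with $S\ne\emptyset$ and $|W|\le\alpha|S|/2$. Then the $r$-ball of $S$ in $H-W$ has at least $2m/q$ vertices.
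\end{claim}

\paragraph{Proof:} Let $B_j$ be the $j$-ball of $S$ in $H-W$, and put $b_j=|B_j|/m$. Every edge of $H$ lies in $H-B_j$ or in $H[B_{j+1}\cup W]$, and $|B_{j+1}\cup W|\le(1+\alpha/2)|B_{j+1}|$. Applying (\ref{eq:max}) to these two subgraphs and dividing by $e(H)$, we get
\[
1\le(1-b_j)+\big((1+\alpha/2)\,b_{j+1}\big)^{1+\alpha}.
\]
Since $(1+\alpha/2)^{1+\alpha}\le(1+\alpha/2)^2\le3^\alpha$, this gives $3b_j\le(3b_{j+1})^{1+\alpha}$. Now $3b_0\ge1/m$ and $(1+\alpha)^r\ge2^{\alpha r}\ge10t$, so iterating yields
\[
3b_r\ge m^{-1/(1+\alpha)^r}\ge m^{-1/(10t)}=1/\sqrt q\ge6/q. \tag*{\rule{7pt}{7pt}}
\]

\begin{claim}\label{clm:root}
Let $U,W\subseteq V(H)$ satisfy $|U|\ge q^{t+4}$ and $|W|\le q^{t+2}$. Then there is a vertex $z\notin W$ whose $2r$-ball in $H-W$ contains at least $|U|/q$ vertices of $U$.
\end{claim}

\paragraph{Proof:} All balls are taken in $H-W$. Call a vertex \emph{good} if it lies outside $W$ and its $2r$-ball has at least $2m/q$ vertices. Put $s=\lceil2q^{t+2}/\alpha\rceil$, so that $|W|\le\alpha s/2$ and $s\le q^{t+3}$. Note that $qs^2\le q^{2t+7}\le m$.

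Let $S$ be any set of $s$ vertices outside $W$. By Claim \ref{clm:grow}, some $v\in S$ has an $r$-ball with at least $2m/(qs)\ge s$ vertices. Applying Claim \ref{clm:grow} to this ball shows that $v$ is good. Hence at most $s+|W|\le|U|/2$ vertices of $H$ fail to be good. The $2r$-balls of the good vertices of $U$ therefore have total size at least $m|U|/q$, so some vertex $z$ lies in at least $|U|/q$ of them. \qed

\begin{claim}\label{clm:paths}
There are vertices $z_1,\ldots,z_t$, a set $U$ of at least $q^{4t}$ vertices and, for every $1\le i\le t$ and $x\in U$, a path $P_i(x)$ from $z_i$ to $x$ with at most $\ell$ vertices, such that the following holds. If $i<j$ and $y\in U$, then each vertex of $P_j(y)$ lies on $P_i(x)$ for at most $q^{4t-1}$ values of $x\in U$.
\end{claim}

\paragraph{Proof:} Start with $U_0=V(H)$ and $W_0=\emptyset$. For $i=1,\ldots,t$ we construct sets with $|U_i|\ge q^{5t-i}$ and $|W_i|\le i\ell q^{t+1}$. These bounds give $|U_i|\ge q^{t+4}$ and $|W_i|\le q^{t+2}$, so Claim \ref{clm:root} is available at every step.

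Applied to $U_{i-1}$ and $W_{i-1}$, that claim provides a vertex $z_i$, a set $U_i\subseteq U_{i-1}$ with $|U_i|\ge|U_{i-1}|/q$ and, for each $x\in U_i$, a path $P_i(x)$ in $H-W_{i-1}$ from $z_i$ to $x$ with at most $\ell$ vertices. Form $W_i$ by adding to $W_{i-1}$ every vertex that lies on more than $q^{4t-1}$ of these paths. At most $\ell m/q^{4t-1}=\ell q^{t+1}$ vertices are added. Finally, take $U=U_t$. The last assertion holds because $P_j(y)$ avoids $W_i$ whenever $i<j$. \qed

\paragraph{Proof of Lemma \ref{lem:key}:} Take the roots and paths of Claim \ref{clm:paths}. For each pair $\{i,j\}$ of distinct indices, choose a vertex $x_{ij}=x_{ji}\in U$ uniformly and independently at random. For $i\ne j$ put $Q_{ij}=P_i(x_{ij})$.

Suppose that $i<j$ and $\{i,a\}\ne\{j,b\}$, so that $x_{ia}$ and $x_{jb}$ are independent. Given $x_{jb}$, each of the at most $\ell$ vertices of $Q_{jb}$ lies on $Q_{ia}$ with probability at most $q^{4t-1}/|U|\le1/q$. Thus these two paths meet with probability at most $\ell/q<t^{-4}$. There are fewer than $t^4$ quadruples $(i,a,j,b)$, so we can fix an outcome in which
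\begin{equation}\label{eq:disjoint}
Q_{ia}\text{ and }Q_{jb}\text{ are vertex disjoint whenever }i\ne j\text{ and }\{i,a\}\ne\{j,b\}.
\end{equation}

Now let $i<j$. The root $z_i$ lies on $P_i(x)$ for all $x\in U$, so by Claim \ref{clm:paths} it is not on $Q_{ji}$. Hence $Q_{ij}$ starts outside $Q_{ji}$ and ends on it, at $x_{ij}$. Shorten $Q_{ij}$ so that it stops just before it first reaches $Q_{ji}$, and leave $Q_{ji}$ unchanged. These two paths are now disjoint and joined by an edge.

Having done this for all $i<j$, let $S_i$ be the vertex set of $\bigcup_{j\ne i}Q_{ij}$. It is connected, as all of these paths start at $z_i$. By (\ref{eq:disjoint}) and the shortening, the sets $S_1,\ldots,S_t$ are disjoint and every two are joined by an edge. They form a $K_t$-minor of order at most $t(t-1)\ell$. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Put $\delta=\epsilon/(3c(t))$, so that $2^{2\delta}<2^{\epsilon/c(t)}\le1+\epsilon/c(t)$. Apply Lemma \ref{lem:key} to $G$ with $\alpha=\delta/\log n$, for which $\ell=O(\delta^{-1}\log t\log n)$ and $n^\alpha=2^\delta$. If the lemma returns a minor, we are done. Otherwise it returns a subgraph $G'$ with $d(G')\ge2^{-\delta}d(G)$ and
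\[
|G'|\le n':=(t^4\ell)^{5t}=O_{\epsilon,t}\big((\log n)^{5t}\big).
\]

Apply the lemma again, now to $G'$ with $\alpha=\delta/\log n'$. This time $\ell=O_{\epsilon,t}(\log\log n)$, so for large $n$ both $t^2\ell$ and $(t^4\ell)^{5t}$ are at most $\log n$. We therefore obtain either a $K_t$-minor of order at most $\log n$, or a subgraph $G''$ with at most $\log n$ vertices and
\[
d(G'')\ge2^{-2\delta}\big(c(t)+\epsilon\big)>c(t).
\]
In the latter case $G''$ has a $K_t$-minor by the definition of $c(t)$, and its order is again at most $\log n$. \qed

\section{Concluding Remarks and Open Problems}\label{sec:remarks}

\begin{itemize}
\item The meaning of $c(t)$ was used only in the last sentence of the proof. Since a $K_t$-minor contains every $t$-vertex graph $F$ as a minor, Theorem \ref{thm:main} also holds for $F$-minors, with $c(t)$ replaced by any $c>0$ such that density greater than $c$ forces an $F$-minor.

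\item The factor $\log t$ is the cost of growing balls to size $m^{1-O(1/t)}$, which we do so that $t$ of them have a large common intersection. We do not know whether this factor can be removed.

\item Paths leaving the same root may overlap, so the construction need not produce a subdivision of $K_t$. Small subdivisions are treated in \cite{Mont}, and it would be interesting to find a comparably short argument for them.
\end{itemize}

\end{document}
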